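\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\title[Embedding the universal $\R$-tree at infinity]
{Embedding the universal $\R$-tree at infinity by way of finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyubina and Polterovich proved that the $2^{\aleph_0}$-universal $\R$-tree
embeds isometrically at infinity into negatively curved Hadamard manifolds
and into non-abelian free groups. We give one short proof for both cases. The
tree is approximated by finite trees of words, and a finite tree is placed in
the target one leaf at a time, using the pigeonhole principle. The argument
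also covers all non-elementary hyperbolic groups, as these authors expected.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The universal $\R$-tree}
On a large scale a hyperbolic space looks like a tree ([Gr1], [Gr2]). Dyubina
and Polterovich [DP] gave this principle a precise form which involves a
single tree and only ordinary limits. Our purpose is to give a short proof of
their theorem.

An \emph{$\R$-tree} is a geodesic metric space which is $0$-hyperbolic;
equivalently, all its geodesic triangles are tripods (see [Ch]). The
\emph{valency} of a point is the number of components of its complement. Put
$\cc=2^{\aleph_0}$. An $\R$-tree is called \emph{$\cc$-universal} if it
contains an isometric copy of each $\R$-tree whose valencies are at most
$\cc$. We work with the following model.

\begin{definition}[{[DP]}; cf. {[PSh]}]
Let $C$ be the set of infinite binary sequences. The space $A$ consists of
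all functions $f:[0,\rho_f)\to C$, $0\le\rho_f<\infty$, which are
\emph{locally constant from the right}: for each $t\in[0,\rho_f)$ the
function $f$ is constant on some interval $[t,t+\varepsilon]$,
$\varepsilon>0$. The metric is
\begin{equation}\label{dA}
d_A(f,g)=\rho_f+\rho_g-2s(f,g),
\end{equation}
where $s(f,g)$ is the largest $t\le\min(\rho_f,\rho_g)$ such that $f=g$ on
$[0,t)$.
\end{definition}

In [DP] the values lie in $[0,1)$; only the cardinality of $C$ affects the
isometry type. The inequality $s(f,h)\ge\min(s(f,g),s(g,h))$ shows that $d_A$
is a $0$-hyperbolic metric, and the restrictions of $f$ and $g$ to the
intervals $[0,t)$ with $t\ge s(f,g)$ form a geodesic between them. So $A$ is
an $\R$-tree. Its \emph{root} is the empty function.

\begin{theorem}[cf. {[N], [MNO], [DP]}]\label{tree}
\leavevmode

{\rm(i)} The tree $A$ is $\cc$-universal.

{\rm(ii)} A complete $\R$-tree all of whose points have valency $\cc$ is
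isometric to $A$.
\end{theorem}

To keep the paper self-contained, we prove this known result in Section 2.2.
Part (ii) is used only for Corollary \ref{con}.

\subsection{Embedding at infinity}

\begin{definition}[{[DP]}]
A metric space $T$ \emph{embeds isometrically at infinity} into a metric
space $X$ if there are positive numbers $\lambda_i\to\infty$ and points
$x^i_t\in X$ $(t\in T,\ i\ge1)$ such that
$$
\lim_{i\to\infty}\frac{d_X(x^i_t,x^i_{t'})}{\lambda_i}=d_T(t,t')
\qquad\text{for all }t,t'\in T.
$$
\end{definition}

\begin{theorem}\label{main}
Let $X$ be one of the following spaces:

{\rm(a)} a complete simply connected Riemannian manifold of dimension at
least $2$ whose sectional curvature is bounded above by a negative constant;

{\rm(b)} a non-abelian free group, with the word metric of a free basis;

{\rm(c)} a non-elementary hyperbolic group, with the word metric of any
finite generating set.

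\noindent Then the $\cc$-universal tree $A$, and hence every $\R$-tree with
valencies at most $\cc$, embeds isometrically at infinity into $X$. The
sequence $\lambda_i\to\infty$ can be prescribed arbitrarily.
\end{theorem}

Parts (a) and (b) are Theorem 1.2.3 of [DP]. Part (c) is conjectured there,
and we know of no earlier proof of it. The bound on valencies is sharp, since
a manifold or a countable group contains only $\cc$ sequences.

In [DP] parts (a) and (b) have separate proofs. For (a), each $f\in A$ is
turned into broken geodesics which may have infinitely many links. Their
existence and their asymptotic straightness are established by continuous
induction, and two such paths are compared according to the type of
discontinuity at which the functions separate. We avoid all of this by making
the tree finite \emph{before} looking at $X$. Sampling a function at the
points $k/n$ maps the whole of $A$ to a finite tree (Lemma \ref{words}).
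Finite trees are mapped to $X$ by induction on the number of vertices (Lemma
\ref{leaf}). The errors in the second step need no estimate, because $n$ may
grow as slowly as we wish.

Several ingredients come from earlier work. Writing the values of $f$ as
binary words is the idea of the proof of (b) in [DP], and inequality
\eqref{hinge} is a quantitative version of the comparison argument in
[DP, Section 2.3]. It is well known that finite trees with long edges fit
almost isometrically into the hyperbolic plane; see [Sa] for a
vertex-by-vertex construction. Choosing one of several directions so as to
avoid cancellation is a standard device in group theory (cf. the extension
lemma of [Y]). A well-ordering is used in [Sh], in the spirit of Section 2.2,
to encode points by functions.

\subsection{Asymptotic cones}
For a non-principal ultrafilter $\omega$, points $O_i\in X$ and
$\lambda_i\to\infty$, the \emph{asymptotic cone} of $X$ is formed by the
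sequences $(x_i)$ with $d_X(O_i,x_i)=O(\lambda_i)$. The distance is
$\lim_\omega d_X(x_i,y_i)/\lambda_i$, and sequences at distance zero are
identified. In Section 3.5 we recover the following result, which is proved
in [DP] for manifolds and is also known for groups (see [CH], [Si]).

\begin{corollary}\label{con}
If $X$ is as in {\rm(a)} or {\rm(c)}, then all asymptotic cones of $X$ are
isometric to $A$.
\end{corollary}

\section{Properties of the tree $A$}

\subsection{Approximation by finite trees}
A \emph{finite tree} means the vertex set of a finite connected graph without
cycles, with edges of length $1$.

\begin{lemma}\label{words}
There are finite trees $W_n$ and maps $w_n:A\to W_n$ such that
$$
\frac1n\,d_{W_n}(w_n(f),w_n(g))\to d_A(f,g)\qquad\text{for all }f,g\in A.
$$
\end{lemma}

\noindent{\bf Proof.}
Let $W_n$ be the set of words of length at most $n^2$ in the alphabet
$\{0,1\}^n$, each word being adjacent to its one-letter extensions. The
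distance between two words is the sum of their lengths minus twice the length
of their longest common prefix. Let $w_n(f)$ be the word whose letters are
the first $n$ digits of the values
$$
f(k/n),\qquad k\in\mathbb Z,\quad 0\le k<n\min(\rho_f,n).
$$

Fix $f,g$, put $s=s(f,g)$, and let $n\ge\max(\rho_f,\rho_g)$. The words
$w_n(f)$ and $w_n(g)$ have lengths $\lceil n\rho_f\rceil$ and
$\lceil n\rho_g\rceil$, and their first $\lceil ns\rceil$ letters agree. If
$s=\min(\rho_f,\rho_g)$, these letters exhaust one of the words. Otherwise
$f$ and $g$ are equal to two different constants on some interval
$[s,s+\varepsilon]$. For large $n$ this interval contains
$\lceil ns\rceil/n$ and the two constants differ within their first $n$
digits, so the next letters of the two words differ. In both cases
$$
d_{W_n}(w_n(f),w_n(g))
=\lceil n\rho_f\rceil+\lceil n\rho_g\rceil-2\lceil ns\rceil
$$
for all large $n$. Divide by $n$ and compare with \eqref{dA}. \qed

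\subsection{Proof of Theorem \ref{tree}}
Let $T$ be an $\R$-tree with valencies at most $\cc$, and fix $o\in T$. Write
$|x|=d_T(o,x)$, let $x(t)$ be the point of $[o,x]$ at distance $t$ from $o$,
and let $s(x,y)$ be the length of $[o,x]\cap[o,y]$. Then
$d_T(x,y)=|x|+|y|-2s(x,y)$. A \emph{branch} at $p$ is a component of
$T\setminus\{p\}$ not containing $o$. For $0\le t<|x|$, the branch at $x(t)$
containing $x$ is $B_x(t)=\{y: s(x,y)>t\}$.

(i) At each point, label the branches by distinct elements of $C$. For
$0\le t<|x|$ let $f_x(t)$ be the label of $B_x(t)$. The functions $f_x$ and
$f_y$ agree on $[0,s(x,y))$, and they differ at $s(x,y)$ if both are defined
there. So $x\mapsto f_x$ is an isometric embedding into $A$, provided every
$f_x$ is locally constant from the right. We arrange this by permuting the
labels.

Take a well-ordering $\prec$ of $T$ and put $a_y=\sup_{z\prec y}s(y,z)$,
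where $\sup\emptyset=0$. Go through the points $y$ in order. At step $y$, for
each $t$ with $a_y<t<|y|$, compose the labelling at $y(t)$ with a permutation
of $C$ so that $f_y(t)=f_y(a_y)$. The points affected lie on no segment
$[o,z]$ with $z\prec y$. Thus a step never alters the labels along an earlier
segment, each point is relabelled at most once, and in the end every $f_y$ is
constant on $[a_y,|y|)$.

Now let $t<|x|$ and let $y$ be the least element of $B_x(t)$. No $z\prec y$
belongs to $B_x(t)=B_y(t)$, so $a_y\le t$. Hence $f_x$, which agrees with
$f_y$ on $[t,s(x,y))$, is constant on this interval. This proves (i).

(ii) Here we can start with labellings that are bijections onto $C$, and they
remain bijections. The image of $T$ in $A$ is complete, hence closed. So for
$f\in A$ there is a largest $r\le\rho_f$ such that $f|_{[0,r)}=f_p$ for some
$p\in T$. If $r<\rho_f$, take $x$ in the branch at $p$ labelled $f(r)$. Both
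$f$ and $f_x$ equal $f(r)$ on some $[r,r+\varepsilon]$, so
$f|_{[0,r+\varepsilon)}=f_{x(r+\varepsilon)}$, contrary to the choice of $r$.
Therefore $f=f_p$, and the embedding is onto. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to one property of $X$}
Write $d=d_X$. All we need from $X$ is that from any point one can move
almost directly away from finitely many given points:

\medskip
\noindent{\bf (E)} \emph{For each $N\ge1$ there is a constant $c_N$ such
that, for all $p,y_1,\dots,y_N\in X$ and $L>0$, some $q\in X$ satisfies}
$$
|d(q,y_j)-d(p,y_j)-L|\le c_N,\qquad j=1,\dots,N.
$$

\begin{lemma}\label{leaf}
Suppose that $X$ satisfies {\rm(E)}. For each finite tree $W$ there is a
constant $K$ such that for every $L>0$ some map $\varphi:W\to X$ satisfies
$$
|d(\varphi(u),\varphi(v))-L\,d_W(u,v)|\le K\qquad\text{for all }u,v\in W.
$$
The image of one chosen vertex can be prescribed.
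\end{lemma}

\noindent{\bf Proof.}
Start with the chosen vertex and build up $W$ by adding leaves. Suppose that
$N$ vertices have been mapped to $y_1,\dots,y_N$, and that the new leaf $u$
is attached to $u'$. Let $\varphi(u)$ be the point $q$ given by (E) for
$p=\varphi(u')$. Since $d_W(u,v)=d_W(u',v)+1$ for every old vertex $v$, the
error grows by at most $c_N$. So $K=c_1+\dots+c_{|W|-1}$ will do. \qed

\begin{lemma}\label{diag}
If a nonempty metric space $X$ satisfies {\rm(E)}, then $A$ embeds
isometrically at infinity into $X$, with any prescribed
$\lambda_i\to\infty$ and any prescribed sequence for the root.
\end{lemma}

\noindent{\bf Proof.}
Let $K_n$ be the constant of Lemma \ref{leaf} for $W_n$. Choose
$n=n(i)\to\infty$ so slowly that $K_n/\lambda_i\to0$; for large $i$ one can
take the largest $n\le i$ with $K_n\le\sqrt{\lambda_i}$. Let
$\varphi_i:W_n\to X$ be given by Lemma \ref{leaf} for $L=\lambda_i/n$, with
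the empty word sent to the $i$-th prescribed point. Put
$x^i_f=\varphi_i(w_n(f))$. Then
$$
\left|\frac{d(x^i_f,x^i_g)}{\lambda_i}
-\frac{d_{W_n}(w_n(f),w_n(g))}{n}\right|\le\frac{K_n}{\lambda_i}\to0,
$$
and the second fraction tends to $d_A(f,g)$ by Lemma \ref{words}. \qed

\medskip
It remains to check (E). In each case we offer $N+1$ directions at $p$ and
observe that each $y_j$ rules out at most one of them.

\subsection{Part (b)}
After a left translation, $p$ is the identity. Let $a,b$ be two elements of
the basis. A reduced word begins with at most one of the words
$b,ab,\dots,a^Nb$, so for some $k\le N$ none of the $y_j$ begins with $a^kb$.
Take $q=a^kb^{\lceil L\rceil}$. The longest common prefix of $q$ and $y_j$
has length $l_j\le k$, and
$$
d(q,y_j)=d(p,y_j)+\lceil L\rceil+k-2l_j .
$$
Thus (E) holds with $c_N=N+1$. \qed

\subsection{Part (a)}
Property (E) is invariant under rescaling, so assume that the curvature is at
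most $-1$. We use the standard comparison with the hyperbolic plane
([BH, II.1.7, II.1A.6, II.4.1]): all geodesics of $X$ are minimizing, and if
segments $[p,q]$ and $[p,y]$ of lengths $L$ and $r$ form an angle $\theta$,
then
\begin{align*}
\cosh d(q,y)&\ge\cosh L\cosh r-\sinh L\sinh r\cos\theta\\
&=\sin^2(\theta/2)\cosh(L+r)+\cos^2(\theta/2)\cosh(L-r).
\end{align*}
Drop the last term and use $e^t/2\le\cosh t\le e^t$ for $t\ge0$. For
$\theta>0$ this gives, together with the triangle inequality,
\begin{equation}\label{hinge}
0\le L+r-d(q,y)\le\log\frac{2}{\sin^2(\theta/2)}.
\end{equation}

Put $\theta_N=\pi/(N+1)$ and take $N+1$ equally spaced unit vectors in a
plane of $T_pX$. The angle between any two of them is at least $2\theta_N$,
so a segment $[p,y_j]$ makes an angle less than $\theta_N$ with at most one
of them. Hence one of these vectors, $v$, makes an angle at least $\theta_N$
with all the segments $[p,y_j]$, $y_j\ne p$. Take $q=\exp_p(Lv)$. If $y_j=p$,
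then $d(q,y_j)=L$; for the other $j$ apply \eqref{hinge}. Thus (E) holds with
$c_N=\log\bigl(2/\sin^2(\theta_N/2)\bigr)$. \qed

\subsection{Part (c)}
Again let $p$ be the identity, and put
$(x|y)=\frac12(d(p,x)+d(p,y)-d(x,y))$. We use two basic facts (see [Gr1],
[GhH]). Hyperbolicity means that $(x|z)\ge\min((x|y),(y|z))-\delta$ for some
$\delta\ge0$ and all $x,y,z$. Since the group is non-elementary, its boundary
is infinite. So the Cayley graph has geodesic rays $\gamma_0,\dots,\gamma_N$
from $p$ to distinct boundary points, that is, rays for which
$(\gamma_k(m)|\gamma_l(m))\le D$ for some $D=D(N)$, all $m$ and all $k\ne l$.

Let $m=\lceil L\rceil$. For each $j$, hyperbolicity allows at most one $k$
with $(\gamma_k(m)|y_j)>D+\delta$. So one of the points $q=\gamma_k(m)$ has
$0\le(q|y_j)\le D+\delta$ for all $j$. As
$d(q,y_j)=d(p,y_j)+m-2(q|y_j)$, property (E) holds with
$c_N=2(D+\delta)+1$. This finishes the proof of Theorem \ref{main}. \qed

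\subsection{Proof of Corollary \ref{con}}
An asymptotic cone $Y$ of $X$ is a complete $\R$-tree ([Gr2]; see also
[BH, I.5]). It has at most $\cc$ points, so its valencies are at most $\cc$.
Given $\xi\in Y$, apply Lemma \ref{diag}, prescribing for the root a sequence
that represents $\xi$. We get an isometric embedding $A\to Y$ sending the
root to $\xi$. The constant functions on $[0,1)$ go to $\cc$ points at
distance $1$ from $\xi$ and at distance $2$ from one another. These points
lie in different components of $Y\setminus\{\xi\}$. So every point of $Y$ has
valency $\cc$, and Theorem \ref{tree}(ii) applies. \qed

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[BH] M. R. Bridson, A. Haefliger, Metric spaces of non-positive curvature,
Springer, 1999.

[CH] S. Carlisle, C. W. Henson, Model theory of $\R$-trees, arXiv:1810.00242.

[Ch] I. Chiswell, Introduction to $\Lambda$-trees, World Scientific, 2001.

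[DP] A. Dyubina, I. Polterovich, Explicit constructions of universal
$\R$-trees and asymptotic geometry of hyperbolic spaces, Bull. London Math.
Soc. 33 (2001), 727--734. We follow the numbering of arXiv:math/9904133.

[GhH] E. Ghys, P. de la Harpe (eds.), Sur les groupes hyperboliques d'apr\`es
Mikhael Gromov, Birkh\"auser, 1990.

[Gr1] M. Gromov, Hyperbolic groups, in: Essays in group theory, MSRI Publ. 8,
Springer, 1987, 75--263.

[Gr2] M. Gromov, Asymptotic invariants of infinite groups, London Math. Soc.
Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

[MNO] J. Mayer, J. Nikiel, L. Oversteegen, Universal spaces for $\R$-trees,
Trans. Amer. Math. Soc. 334 (1992), 411--432.

[N] J. Nikiel, Topologies on pseudo-trees and applications, Mem. Amer. Math.
Soc., no. 416, 1989.

[PSh] I. Polterovich, A. Shnirelman, An asymptotic subcone of the
Lobachevskii plane as a space of functions, Russian Math. Surveys 52 (1997),
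842--843.

[Sa] R. Sarkar, Low distortion Delaunay embedding of trees in hyperbolic
plane, in: Graph Drawing 2011, Lecture Notes in Comput. Sci. 7034, Springer,
2012, 355--366.

[Sh] A. Shnirelman, On the structure of asymptotic space of the Lobachevsky
plane, arXiv:2604.13089.

[Si] A. Sisto, Separable and tree-like asymptotic cones of groups,
arXiv:1010.1199.

[Y] W. Yang, Statistically convex-cocompact actions of groups with
contracting elements, Int. Math. Res. Not. 2019, no. 23, 7259--7323.

\endgroup
\end{document}
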